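# Generating random walk bridges and Lévy flights in linear time without the propagator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an exact algorithm for discrete-time random walk bridges in any dimension. It uses only free jumps, values of the jump density and an upper bound on that density. On a lattice, free jumps alone suffice. For every bounded jump density or lattice distribution attracted to a Gaussian or stable law, it generates a bridge of $n$ steps with a typical endpoint in mean time $O(n)$, which is optimal. Neither the propagator nor the Lévy index is needed. For symmetric Lévy flights with power-law tails, a variant takes time $O(n)$ uniformly over all endpoints. We also treat excursions and meanders with a prescribed endpoint.

## I. Introduction

Random walks are among the easiest stochastic processes to simulate. A free walk in $d$ dimensions obeys

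$$X_m=X_{m-1}+\eta_m,\qquad X_0=0, \tag{1}$$

with independent jumps of distribution $f(\eta)$, so that $n$ steps cost $n$ draws. Fluctuating interfaces, foraging paths and random trees call instead for *bridges*, which are walks conditioned on $X_n=x$. Can a bridge be generated as cheaply as a free walk, and from as little information about $f$?

For Brownian motion, the constraint can be absorbed into an effective force [1]. De Bruyne, Majumdar and Schehr [2] developed the discrete-time counterpart, later extended to global constraints [3]. Let $P(y,m)$ be the free propagator, that is, the $m$-fold convolution of $f$. They draw the jump from position $Y$ at time $m$ according to

$$\tilde f(\eta)=f(\eta)\,\frac{P(x-Y-\eta,\,n-m-1)}{P(x-Y,\,n-m)}, \tag{2}$$

using acceptance-rejection sampling (ARS). This requires the propagator at every time up to $n$, which is rarely known exactly. Moreover, even if the propagator is free of charge, ARS needs of order $n^{d/\mu}$ proposals when the Lévy index $\mu$ is smaller than $d$ (Sec. III C).

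Other exact methods have different restrictions. Midpoint bisection is fast for laws with tractable propagators, such as stable laws [4]. Probabilistic divide-and-conquer with a deterministic last jump [5] needs only $f$, but costs of order $n^{1+d/\mu}$. Devroye [6] obtained linear time for the integer bridges that encode Galton–Watson trees with finite offspring variance. Linear-time samplers are also known for context-free structures and Pólya trees [7], where they exploit the combinatorial specification. We know of no earlier linear-time method for general jump densities or general Lévy flights.

In this paper, we give a single algorithm that is exact for every bounded density on $\mathbb R^d$ and every distribution on $\mathbb Z^d$. To state its cost, let $\hat f$ be the Fourier transform of $f$ and set $\psi(k)=1-|\hat f(k)|^2$. Suppose that, for some $c,\beta>0$,

$$\psi(k')\ge c\left(\frac{|k'|}{|k|}\right)^{\beta}\psi(k)\qquad\text{for } 0<|k|\le|k'|\le1. \tag{3}$$

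This holds throughout the domain of attraction of every nondegenerate $d$-dimensional stable law, the Gaussian included. No symmetry, smoothness or unimodality is required. We prove that, for all $n\ge2$ and all $x$ with $P(x,n)>0$,

$$\text{mean running time}\ \le\ C\,n\,\rho(x,n),\qquad \rho(x,n)=\frac{\max_yP(y,n)}{P(x,n)}, \tag{4}$$

where $C$ is independent of $n$ and $x$. For symmetric jumps and even $n$ one has $\rho(0,n)=1$. More generally, $\rho$ is bounded at typical endpoints. For symmetric power-law Lévy flights, we remove the factor $\rho$ altogether.

The method prepares blocks of the walk in two equally likely versions, whose displacements differ by exactly a power of two. The binary expansion of the endpoint error then dictates which versions to use. Several ingredients have precedents. Fair coins are extracted from sums in proofs of local limit theorems [8]. Solving for the last variables, and working bit by bit, both appear in Ref. [5]. Our blocks are built from variants of the Mineka and Ornstein couplings [9,10]. What is new is their assembly at all dyadic scales into an exact sampler, with a correction for failed couplings that costs only a constant factor.

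Section II describes the algorithm and derives Eq. (4). Section III gives examples. Section IV treats distant endpoints, excursions and meanders, and Sec. V concludes. The technical estimates are proved in three appendices.

## II. Generating bridges without the propagator

In the continuous case, we can draw from $f$ and evaluate it, and we know a number $M\ge\sup f$. In the lattice case, we can only draw from $f$. We then set $M=1$ and read integrals as sums. We also assume that the differences of allowed jumps generate $\mathbb Z^d$, which an affine change of coordinates always achieves.

Each draw, evaluation, uniform random number and elementary real operation (including the integer part, $\exp$ and $\log$) costs one unit. The letters $c,C$ denote positive constants that depend only on $f$, $d$ and $M$ and may change from line to line.

The unnormalized weight of a bridge is

$$d\nu_x=\delta\Big(x-\sum_{m=1}^n\eta_m\Big)\prod_{m=1}^nf(\eta_m)\,d\eta_m . \tag{5}$$

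Its total mass is $P(x,n)$. The delta function is removed by solving for any one of the jumps. The result is the same for each choice and for every $x$, because the corresponding changes of variables have unit Jacobian.

### A. Switches

A *switch* of length $\ell$ and shift $h$ is a random pair $(A,A')$ of sequences. Taken alone, each sequence consists of $\ell$ independent jumps of law $f$. The switch is *closed* if $\sum A'-\sum A=h$.

We build the two sequences together and track the gap $z=h-(\sum A'-\sum A)$, which starts at $h$. Throughout, $D_m$ denotes the difference of two independent free walks at time $m$. While $z\ne0$, we repeat a round made of two moves.

**Move 1** (continuous case only). Draw $\eta$ from $f$ and a fair sign $\sigma$. Append $\eta$ to $A$. Append $\eta+\sigma z$ to $A'$ with probability $\min\{1,f(\eta+\sigma z)/f(\eta)\}$, and append $\eta$ to $A'$ otherwise. Update $z$.

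**Move 2** (if $z$ is still nonzero). Run an auxiliary copy of $D$ until the first time $\tau$ at which $|D_\tau|>|z|$. Set $m=G\tau$, where $G$ is independent and $\mathrm{Prob}(G=g)=2^{-g}$ for $g\ge1$. Draw two fresh independent sequences $U,U'$ of $m$ jumps, and put $V=\sum U'-\sum U$. Append $U$ to $A$. Append $U'$ to $A'$ if

$$|V-z|\le|z|/8\quad\text{or}\quad|V+z|\le|z|/8, \tag{6}$$

and append $U$ to $A'$ otherwise. Update $z$.

We stop when $z=0$ or when a move would exceed the length $\ell$. In particular, the auxiliary walk is interrupted as soon as it is longer than the remaining room. Both sequences are then completed with the same fresh jumps. The mean cost is $O(\ell+1)$.

Let us check that this is a switch. In Move 1, the jump appended to $A'$ has density

$$\frac12\sum_{\sigma=\pm1}\Big[\min\{f(y-\sigma z),f(y)\}+f(y)-\min\{f(y),f(y+\sigma z)\}\Big]=f(y).$$

In Move 2, the event (6) is invariant under the exchange of $U$ and $U'$. These two sequences therefore have the same law on that event, so the piece appended to $A'$ has the law of $U$. Hence, given the past and its own length, each new piece of either sequence consists of independent jumps of law $f$. Induction on the remaining room gives the claim.

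We write $T_h$ for the length at which the gap vanishes when no limit $\ell$ is imposed. A switch of length $\ell$ is closed with probability $\mathrm{Prob}(T_h\le\ell)$.

### B. Acceptance-rejection sampling on binary digits

One *trial* consists of the following steps.

1. **Tune.** Draw a copy of $D_n$ and set $J=\min\{n,\lfloor\log_2\max(1,|D_n|)\rfloor\}$. Draw one more jump, and let $B=v+[0,1)^d$, with $v\in\mathbb Z^d$, be the cell that contains it. These draws are not used again.

2. **Generate the blocks.** There is one block for each $\alpha=(i,j)$ with $1\le i\le d$ and $1\le j\le J$. With $e_i$ the $i$th unit vector, put
$$h_\alpha=2^{J-j}e_i,\qquad \ell_j=\left\lfloor\frac{n-1}{2d\,j(j+1)}\right\rfloor. \tag{7}$$
The block is a switch of length $\ell_j$ and shift $h_\alpha$, followed by $\ell_j$ independent *spare* jumps. Call it *active* if the switch is closed and some spare jump lies in $B$. Keep an inactive block always, and an active block with probability $1/2$. Regenerate each block separately until it is kept.

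3. **Complete the walk.** Placed in a fixed order, the blocks occupy at most $n-1$ steps. Draw the remaining jumps, which include $\eta_n$, from $f$. In each inactive block, choose $A$ or $A'$ by a fair coin.

4. **Choose the pivot.** Let $N$ be the number of active blocks. If $N\ge1$, the *pivot* is the first spare jump lying in $B$ in the first active block. If $N=0$, the pivot is $\eta_n$, and the trial fails unless $\eta_n\in B$.

5. **Solve the constraint.** Let $W$ be the sum of all jumps except the pivot, using version $A$ in the active blocks. Find $\epsilon_\alpha\in\{0,1\}$ and $y$ such that
$$x=W+\sum_{\alpha\ \mathrm{active}}\epsilon_\alpha h_\alpha+y,\qquad\text{with } y\in B\text{ if }N\ge1. \tag{8}$$
The trial fails if there is no solution.

6. **Accept or reject.** Use version $A'$ in the active blocks with $\epsilon_\alpha=1$, and replace the pivot by $y$. Accept the resulting path with probability $f(y)/M$. On a lattice, do this by drawing a fresh jump and testing whether it equals $y$.

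Independent trials are repeated until one is accepted.

Equation (8) has at most one solution. Indeed, for $N\ge1$ the $\epsilon_\alpha$ must be the binary digits of the coordinates of $\lfloor x-W\rfloor-v$, and all other digits must vanish. Since each block is generated at most twice on average, a trial has mean cost $O(n)$.

We now show that the accepted path has the correct weight. Fix $J$ and $B$, let $b=\int_Bf>0$, and let $F$ be a bounded function of the path. Denote by $\langle\cdot\rangle_0$ the average for a modified trial in which every block is kept at the first attempt.

Suppose that a fair coin selects the version of every switch. The selected jumps are then independent with law $f$. Calling $\xi_l$ the jumps outside the switches, we can rewrite Eq. (5) as

$$\int F\,d\nu_x=\Big\langle 2^{-dJ}\sum_{\epsilon\in\{0,1\}^{dJ}}\int F\;\delta\Big(x-\sum_m\eta_m\Big)\prod_l f(\xi_l)\,d\xi_l\Big\rangle_0, \tag{9}$$

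where the average is over the switches.

Split the integral according to which spare jumps lie in $B$. On each part, the active blocks and the index $p$ of the pivot are fixed and do not depend on $\epsilon$. Use the delta function to integrate out $\xi_p$. This leaves a factor $f(y)$, where $y$ solves Eq. (8), with the restriction $y\in B$ precisely when $N\ge1$. Next, multiply by

$$1=b^{-1}\int_Bf(\xi_p)\,d\xi_p .$$

This restores the provisional value of the pivot, which step 4 requires to lie in $B$ in both cases.

The average over the coins of the inactive blocks is the one performed in step 3. The average over the $N$ other coins has at most one nonzero term, of weight $2^{-N}$. Summing the parts gives

$$\int F\,d\nu_x=\frac1b\,\big\langle \mathbf 1_{\{\text{step 6 is reached}\}}\,2^{-N}f(y)\,F\big\rangle_0 . \tag{10}$$

The weight $2^{-N}$ is a product over independent blocks, and step 2 supplies it one block at a time. Let $q_\alpha$ be the probability that a fresh block $\alpha$ is inactive. A fresh block is kept with probability $(1+q_\alpha)/2$. The kept blocks therefore have density $2^{dJ-N}/\prod_\alpha(1+q_\alpha)$ with respect to fresh ones. For the actual trial, Eq. (10) becomes

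$$\big\langle\mathbf 1_{\{\text{accepted}\}}F\,\big|\,J,B\big\rangle=\kappa(J,B)\int F\,d\nu_x,\qquad \kappa(J,B)=\frac{b\,2^{dJ}}{M\prod_\alpha(1+q_\alpha)} . \tag{11}$$

After averaging over step 1, a trial outputs the measure $\kappa_n\nu_x$, where $\kappa_n=\langle\kappa(J,B)\rangle$ is positive and independent of $x$. Whenever $P(x,n)>0$, the algorithm thus terminates almost surely and returns an exact bridge. This conclusion does not use condition (3), and the numbers $b$ and $q_\alpha$ are never computed.

### C. Mean running time

A trial succeeds with probability $\kappa_nP(x,n)$, so we need a lower bound on $\kappa_n$. Define

$$t(r)=\Big[\max_{|k|\le1/r}\psi(k)\Big]^{-1}\quad(r\ge1),\qquad a_m=\min\{r\ge1:\ t(r)\ge m\}, \tag{12}$$

and set $t(r)=t(1)$ for $r<1$. Thus $t(r)$ is the time the walk needs to spread over a distance $r$, and $a_m$ is its width after $m$ steps. Let $g_m$ be the density of $D_m$.

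Under condition (3), Appendix A shows that $a_m\le Cm^{1/\beta}$. It also gives constants $m_0$ and $c_0\in(0,1]$ such that, for $m\ge m_0$,

$$g_m(y)\le Ca_m^{-d}\ \text{ for all }y,\qquad g_m(y)\ge c\,a_m^{-d}\ \text{ for }|y|\le c_0a_m . \tag{13}$$

Appendix B then shows that, with $a=a_n$ and $\gamma=\min(\beta,1/2)$,

$$\langle\min(T_h,n)\rangle\le Cn\,(|h|/a)^\gamma\qquad\text{for }|h|\ge1 . \tag{14}$$

Suppose that $2^J\le a$ and $b\ge c$. An inactive block either has $T_{h_\alpha}>\ell_j$ or has no spare jump in $B$. The latter event has probability $(1-b)^{\ell_j}\le1/[b(\ell_j+1)]$. Markov's inequality therefore gives

$$q_\alpha\le\frac{\langle\min(T_{h_\alpha},n)\rangle+1/b}{\ell_j+1}\le Cj^2\,2^{-\gamma j}. \tag{15}$$

In the last step we used $\ell_j+1\ge n/[2dj(j+1)]$, and we absorbed $1/b$ into the right-hand side of Eq. (14) using $a^\gamma\le Cn$. The bound (15) is summable in $j$. Hence

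$$\prod_\alpha(1+q_\alpha)\le C,\qquad\kappa(J,B)\ge c\,2^{dJ}. \tag{16}$$

It remains to check step 1. For large $n$, Eq. (13) shows that $c_0a_n/2\le|D_n|\le c_0a_n$ with probability at least $c$. On this event, $c_0a_n/4\le2^J\le a_n$. Independently, $B$ equals any given cell of positive mass with a fixed positive probability. Therefore

$$\kappa_n\ge c\,a_n^d\ge\frac{c'}{\max_yP(y,n)}, \tag{17}$$

where the second inequality follows from $\max_yP(y,n)\ge\int P(y,n)^2dy=g_n(0)$ and Eq. (13). Since every $\kappa_n$ is positive, smaller constants cover the finitely many remaining $n\ge2$.

The mean number of trials is thus at most $C\rho(x,n)$. Each has mean cost $O(n)$, and Wald's identity gives Eq. (4).

## III. Examples

For symmetric $f$ and even $n$, the Cauchy–Schwarz inequality gives

$$P(y,n)\le\int P(z,n/2)^2dz=P(0,n).$$

So $\rho(0,n)=1$, and condition (3) alone implies linear time for the standard bridge.

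More generally, suppose that $(X_n-\bar x_n)/s_n$ converges to a nondegenerate $d$-dimensional stable law of index $\mu\in(0,2]$ and density $p$. Then $n\psi(k/s_n)$ converges, uniformly on compact sets, to a continuous function that is positive for $k\neq0$. As $s_n$ is regularly varying with index $1/\mu$, it follows that $\psi(k)\asymp|k|^\mu L(1/|k|)$ with $L$ slowly varying. Here $\asymp$ means equality up to bounded factors. Potter's bounds then give condition (3) with $\beta=\mu/2$.

For bounded densities and for our lattice laws, the local limit theorem [11] states that

$$\sup_y\Big|s_n^dP(y,n)-p\Big(\frac{y-\bar x_n}{s_n}\Big)\Big|\to0 . \tag{18}$$

Hence $\rho(x,n)$ stays bounded as long as $(x-\bar x_n)/s_n$ stays in a compact set on which $p>0$. These are the endpoints we call *typical*. For them the mean time is $O(n)$, which cannot be improved because the output has $n$ entries.

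### A. Lattice random walk

On a lattice, the algorithm only needs a generator of free jumps. As an application, consider a Galton–Watson tree whose offspring law has mean one and is attracted to a stable law of index $\mu\in(1,2]$.

Conditioned to have $n$ vertices, the tree is encoded by a cyclic shift of a bridge from $0$ to $-1$, whose jumps are the offspring numbers minus one [6]. Here $\bar x_n=0$ and $p(0)>0$, so the endpoint is typical. The tree is therefore generated exactly in mean time $O(n)$, for every possible size $n$. This extends the finite-variance guarantee of Ref. [6] to all these laws, without using the offspring probabilities.

### B. Random walk with finite variance

For any bounded density with zero mean and finite variance, all endpoints with $|x|=O(\sqrt n)$ are typical. This gives linear-time bridges in every dimension. The generation of bridges for $d>1$ was raised as a question in Ref. [2].

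One example in that paper is Student's density $f(\eta)=6\sqrt3/[\pi(\eta^2+3)^2]$, for which the acceptance probabilities were obtained by numerical Fourier inversion. The present algorithm evaluates only this rational function.

### C. Lévy flights

Let $f$ be symmetric and everywhere positive, with $\psi(k)\asymp|k|^\mu$. Take $x=0$ and $n$ even.

With the envelope used in Ref. [2], the jump from $Y$ at time $m$ requires on average $\max_yP(y,n-m-1)/P(Y,n-m)$ proposals. The bridge visits $Y$ with density $P(Y,m)P(Y,n-m)/P(0,n)$. We average over $Y$ and sum over all jumps except the last, which is forced. The mean number of proposals is

$$\sum_{j=1}^{n-1}\frac{\max_yP(y,j)}{P(0,n)}\asymp n^{d/\mu}\sum_{j=1}^{n-1}j^{-d/\mu}. \tag{19}$$

Here we used Eq. (13) and $g_j(0)\le\max_yP(y,j)\le g_{\lfloor j/2\rfloor}(0)$ for $j\ge2$.

Alternatively, one can draw $n-1$ free jumps and solve for the last [5]. This succeeds with probability $P(0,n)/M$. The orders of the mean costs compare as follows.

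| Method | Needs the propagator | $d<\mu$ | $d=\mu$ | $d>\mu$ |
|---|---|---|---|---|
| ARS [2] | yes | $n$ | $n\log n$ | $n^{d/\mu}$ |
| Deterministic last jump [5] | no | $n^{1+d/\mu}$ | $n^2$ | $n^{1+d/\mu}$ |
| Sec. II B | no | $n$ | $n$ | $n$ |

## IV. Generalization to other constrained random walks

### A. Generalized bridge with a distant endpoint

The factor $\rho(x,n)$ is large when $x$ lies far in the tail. We now remove it for symmetric densities on $\mathbb R^d$ such that, for some $0<\mu<2$ and $r_1\ge1$,

$$f(\eta)\le M(1+|\eta|)^{-d-\mu}\ \text{ for all }\eta,\qquad f(\eta)\ge c|\eta|^{-d-\mu}\ \text{ for }|\eta|\ge r_1 . \tag{20}$$

In this subsection, both $M$ and $\mu$ are known. We separate paths with a big jump from the others, and we tilt the small jumps exponentially. This decomposition is familiar from the estimation of rare-event probabilities [12]. Here the two parts must be given their exact relative weights at a prescribed endpoint.

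Put $a=n^{1/\mu}$, $R=|x|/a$ and $\lambda=\mu/[2(d+\mu)]$. For $R>1$, define

$$\theta=(d+\mu)\log R\;\frac{x}{|x|^2},\qquad u(\eta)=\theta\cdot\eta\;\mathbf 1_{\{|\eta|\le\lambda|x|\}},\qquad f_*=\frac{f\,e^{u}}{Z}, \tag{21}$$

where $Z$ normalizes $f_*$. For $R\le1$, put $u=0$ and $f_*=f$.

Appendix C proves the following four facts, uniformly in $x$ and $n\ge2$.

- (a) One has $1\le Z\le1+C/n$.
- (b) One can draw from $f_*$ in mean time $O(1)$, and $fe^u\le M'$ for an explicit $M'\le C$.
- (c) Switches for $f_*$ that use only Move 1 satisfy Eq. (14) with $\gamma=\min(\mu,1/2)$.
- (d) The propagator of $f$ satisfies $P(x,n)\ge c\,n\,(a+|x|)^{-d-\mu}$.

We run the trial of Sec. II B for $f_*$, with these switches, with $J=\lfloor\log_2a\rfloor$, and with $B$ the cell of a draw from $f$. The last step accepts with probability $f(y)e^{u(y)}/M'$, which amounts to using the bound $M'/Z$ on $f_*$. The value of $Z$ is never needed. From now on, $b$ and $q_\alpha$ refer to $f_*$, and we set

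$$\Lambda=\frac{b\,Z^{1-n}}{\prod_\alpha(1+q_\alpha)}. \tag{22}$$

Since $|\theta|$ and $Z$ are bounded, $b\ge c$ when $B$ is a fixed cell of positive mass. By (a), (c) and Eq. (15), we then have $\Lambda\ge c$. Thus $\langle\Lambda\rangle\ge c$. For $R\le1$, Eq. (11) and (d) already give a success probability bounded below.

For $R>1$, let $\mathcal E$ be the set of paths with no jump longer than $\lambda|x|$. After drawing $B$, we use one of two branches.

*Small jumps.* Run the trial for $f_*$, and keep its output only if it lies in $\mathcal E$. On $\mathcal E$, we have $\prod_me^{u(\eta_m)}=e^{\theta\cdot x}=R^{d+\mu}$. By Eq. (11), the output measure is

$$\Lambda\,w_1\mathbf 1_{\mathcal E}\,\nu_x,\qquad w_1=2^{dJ}R^{d+\mu}/M'. \tag{23}$$

*A big jump.* Choose one of the $n$ indices uniformly and draw the other jumps from $f$. Give the chosen jump the value $y$ imposed by the endpoint. Fail unless $|y|>\lambda|x|$ and this jump is the longest, with ties broken by index. Accept with probability $f(y)(\lambda|x|)^{d+\mu}/M$, provided that an independent test of probability $\Lambda$ also succeeds. Every path has exactly one longest jump, so the output measure is

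$$\Lambda\,w_2\mathbf 1_{\mathcal E^c}\,\nu_x,\qquad w_2=(\lambda|x|)^{d+\mu}/(nM). \tag{24}$$

Although $\Lambda$ is unknown, the test can be performed in mean time $O(n)$. It succeeds when all three of the following independent checks do.

1. A draw from $f_*$ falls in $B$. This has probability $b$.
2. Each of $n-1$ draws $\eta$ from $f_*$ passes a coin of probability $1/\cosh u(\eta)$. As $f$ is even and $u$ is odd, each passes with probability $Z^{-1}\int f\,(1+\tanh u)=1/Z$.
3. Blocks are generated as in step 2 of the trial, and each inactive one passes a fair coin. Block $\alpha$ is inactive with probability $2q_\alpha/(1+q_\alpha)$, so it contributes a factor $1/(1+q_\alpha)$.

Choose the first branch with probability $w_2/(w_1+w_2)$, and the second otherwise. The total output measure is

$$\langle\Lambda\rangle\,\frac{w_1w_2}{w_1+w_2}\,\nu_x, \tag{25}$$

so an accepted path is an exact bridge. Both $w_1$ and $w_2$ are at least $c|x|^{d+\mu}/n$. By (d), the mass of (25) is therefore at least $c$. We conclude that, under Eq. (20),

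$$\text{mean running time}\le Cn\qquad\text{for all }n\ge2\text{ and all }x\in\mathbb R^d . \tag{26}$$

### B. Excursion

In one dimension, an excursion is a bridge with $x=0$ and all $X_m\ge0$. The construction in Ref. [2] requires the solution of a Wiener–Hopf equation, and was carried out for jumps $\pm1$. Combined with the classical cyclic shifts [13], our sampler gives excursions in mean time $Cn\rho(0,n)$ under condition (3).

For a density, the positions $X_0,\dots,X_{n-1}$ of a bridge are almost surely distinct. Exactly one cyclic shift of the jumps is then an excursion, namely the one that starts at the minimum. Since $\nu_0$ is invariant under cyclic shifts, this operation maps $\nu_0$ to $n$ times its restriction to excursions. Shifting the sampled bridge therefore gives an exact excursion.

On a lattice, ties at the minimum would bias this rule, so we proceed differently. Suppose that jumps of both signs are allowed, and rescale them so that they generate $\mathbb Z$. Any integer sequence of sum $-1$ has exactly one cyclic shift whose proper partial sums are all nonnegative. It is the shift that starts after the first minimum. Fix, once for all, a sequence $\zeta$ of allowed jumps with sum $-1$ that is already in this form. Let $f(\zeta)>0$ be its probability, and let $n'$ be $n$ plus its length.

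Run one trial for $n'$ steps with endpoint $-1$, and apply the shift. Keep the result only if it ends with $\zeta$, and then delete $\zeta$. Every excursion is produced with probability $n'\kappa_{n'}f(\zeta)$ times its weight under $\nu_0$, so the method is exact.

Every bridge has at least one shift that is an excursion, so excursions have total weight at least $P(0,n)/n$. Also, $\max_yP(y,n')\le\max_yP(y,n)$. By Eq. (17), the success probability is at least $c/\rho(0,n)$.

### C. Meander

A meander is a one-dimensional walk conditioned to stay nonnegative. For a symmetric density, the Sparre Andersen theorem [14] gives the survival probability $S(m)=\binom{2m}{m}4^{-m}$. If the endpoint is free, it is well known that one can simply restart the walk whenever it becomes negative [15]. This costs $\sum_{j<m}S(j)/S(m)=2m$ jumps on average.

Because $\kappa_n$ does not depend on the endpoint, we can also prescribe $X_n=x>0$. For $n\ge4$, generate a meander of $m=\lfloor n/2\rfloor$ steps. Then run a single trial for $n-m$ steps with displacement $x-X_m$. Keep the whole path if the trial succeeds and the path stays nonnegative. Otherwise, start again from the beginning.

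The output measure is $\kappa_{n-m}/S(m)$ times the restriction of $\nu_x$ to nonnegative paths, so the method is exact. Let $P_{\rm mea}(x,n)$ be the endpoint density of a meander with a free end. Under condition (3), the success probability is

$$\kappa_{n-m}\,\frac{S(n)}{S(m)}\,P_{\rm mea}(x,n)\ge c\,a_nP_{\rm mea}(x,n). \tag{27}$$

Here we used Eq. (17), together with $a_{n-m}\ge ca_n$, which follows from Eq. (A2) below. The mean time is thus $O(n)$ wherever the endpoint density has its natural order $1/a_n$.

## V. Summary and outlook

We have shown that exact bridges can be generated without the propagator, for every bounded jump density and every lattice law. Under condition (3), which covers all Gaussian and stable domains of attraction, a bridge with a typical endpoint costs a constant multiple of a free walk. For symmetric power-law Lévy flights, the same holds for all endpoints. The method also yields excursions, meanders with a prescribed endpoint, and conditioned Galton–Watson trees with infinite offspring variance.

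These results concern the order of the cost. The constants depend on $f$, have not been optimized and may be large, and we report no numerical tests. Where the propagator is explicit, earlier methods may be faster at moderate $n$. Since Eq. (11) holds for any switch, couplings tailored to $f$ can be substituted without affecting exactness.

Outside condition (3), for instance with logarithmic tails or different Lévy indices in different directions, the algorithm remains exact but we have no linear bound. It would be interesting to cover these cases, and to construct switches that also adjust the area under the walk [3].

## Appendix A: Estimates for the free walk

We assume condition (3) here and in Appendix B. The function $t$ is continuous, nondecreasing, unbounded and at least $1$. In particular, $t(a_m)=m$ for $m\ge t(1)$.

Comparing $k$ with the maximizer in Eq. (12), condition (3) gives

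$$\psi(k)\ge c\,(r|k|)^\beta/t(r)\qquad\text{for }1/r\le|k|\le1. \tag{A1}$$

Moreover, $\psi(k)=\langle1-\cos(k\cdot D_1)\rangle$ satisfies $\psi(lk)\le l^2\psi(k)$ for integer $l$. These two facts yield

$$c\,(r'/r)^\beta\le t(r')/t(r)\le4\,(r'/r)^2\qquad\text{for }1\le r\le r'. \tag{A2}$$

It follows that $a_m\le Cm^{1/\beta}$. Writing $\bar r=\max(r,1)$, it also follows that, for $K'\ge K>1$,

$$Kt(r)\le m\le K't(r)\quad\Longrightarrow\quad\tfrac12\sqrt K\,\bar r\le a_m\le CK'^{1/\beta}\,\bar r. \tag{A3}$$

**Proof of Eq. (13).** Fourier inversion gives

$$g_m(y)=\int\frac{dk}{(2\pi)^d}\,[1-\psi(k)]^m\cos(k\cdot y),$$

where the integral runs over $\mathbb R^d$, or over $[-\pi,\pi]^d$ on a lattice.

The function $1-\psi=|\hat f|^2$ is integrable because $f$ is square integrable. Its supremum over $|k|\ge1$ is less than $1$, by the Riemann–Lebesgue lemma or by our lattice normalization. The region $|k|\ge1$ thus contributes $O(e^{-cm})$, which is $o(a_m^{-d})$.

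For large $m$, the factor $(1-\psi)^m$ lies between $1/4$ and $1$ when $|k|\le1/a_m$. By Eq. (A1), it is at most $\exp[-c(a_m|k|)^\beta]$ when $1/a_m\le|k|\le1$. Using $1-\cos s\le s^2/2$, we obtain

$$ca_m^{-d}\le g_m(0)\le Ca_m^{-d},\qquad 0\le g_m(0)-g_m(y)\le C|y|^2a_m^{-d-2}+o(a_m^{-d}).$$

Equation (13) follows for $c_0$ small and $m_0$ large.

**Exit times.** Let $\tau_r$ be the first time at which $|D_m|>r$. We claim that, for all $r>0$,

$$\langle\tau_r\rangle\le Ct(r),\qquad\mathrm{Prob}(\tau_r\le m)\le Cm/t(r). \tag{A4}$$

For the first bound, take $m=\lceil Kt(r)\rceil$ with $K$ large and fixed. Equations (13) and (A3) give $\mathrm{Prob}(|D_m|\le2r)\le C(\bar r/a_m)^d\le1/2$. To remain in the ball of radius $r$, the walk must move by at most $2r$ in each group of $m$ steps. Hence $\mathrm{Prob}(\tau_r>lm)\le2^{-l}$, and $\langle\tau_r\rangle\le2m$.

The second bound is trivial for $r<1$. For $r\ge1$, we use Lévy's maximal inequality for the symmetric walk $D$, followed by the truncation inequality for the characteristic function of each coordinate:

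$$\mathrm{Prob}(\tau_r\le m)\le2\,\mathrm{Prob}(|D_m|>r)\le C\sum_{i=1}^d r\int_0^{1/r}\big(1-[1-\psi(se_i)]^m\big)\,ds\le\frac{Cm}{t(r)}.$$

## Appendix B: Closing time of a switch

We prove Eq. (14) by showing that $|z|^\gamma$ contracts on average in each round.

**Move 1.** Define the overlap

$$\omega(z)=\int\min\{f(\eta),f(\eta+z)\}\,d\eta=\omega(-z).$$

The gap becomes $0$ or $2z$, each with probability $\omega(z)/2$, and is otherwise unchanged. The mean of $|z|^\gamma$ is therefore multiplied by

$$1-\omega(z)(1-2^{\gamma-1}). \tag{B1}$$

Translations are continuous in $L^1$, so there is an $r_0\in(0,1]$ such that $\omega(z)\ge1/2$ for $|z|<r_0$. On a lattice we take $r_0=1$, and no nonzero gap is smaller than this.

**Move 2.** Let $r=|z|$. The two events in (6) are disjoint and have the same probability, which we call $\pi(z)$. The new gap $z-V$ has length at most $r/8$ on the first and at most $17r/8$ on the second. Since $2\gamma\le1$, concavity gives

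$$\chi:=\frac{(1/8)^\gamma+(17/8)^\gamma}{2}\le\Big(\frac{1+\sqrt{17}}{2\sqrt8}\Big)^{2\gamma}<1.$$

The mean of $|z|^\gamma$ is thus multiplied by at most

$$1-2\pi(z)(1-\chi). \tag{B2}$$

We next show that $\pi(z)\ge c$ for $r\ge r_0$. By Eq. (A4), there is a constant $K_1$ such that $t(r)/K_1\le\tau\le K_1t(r)$ with probability at least $1/2$. Put $K=\max(m_0,16/c_0^2)$. The independent variable $G$ equals $\lceil KK_1\rceil$ with a fixed positive probability. When both events occur, $Kt(r)\le m\le K't(r)$ for a constant $K'$.

Equation (A3) then gives $2\bar r\le c_0a_m\le C\bar r$. By Eq. (13), the density of $V$ is at least $c\bar r^{-d}$ on the ball of center $z$ and radius $r/8$. For $r\ge r_0$, this ball has volume at least $c\bar r^d$, or contains at least that many lattice points. Hence $\pi(z)\ge c$.

**Summing over rounds.** Neither move increases the mean of $|z|^\gamma$. If a round starts with $0<|z|<r_0$, Move 1 reduces this mean by a fixed factor. Otherwise, the gap after Move 1 is either zero or at least $r_0$ in length, and Move 2 reduces the mean by a fixed factor. Let $z_s$ be the gap after $s$ rounds, kept at zero once it vanishes. Then

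$$\langle|z_s|^\gamma\rangle\le(1-c)^s|h|^\gamma. \tag{B3}$$

By Eqs. (A2) and (A4), a round that starts at $z$ has mean length at most $1+Ct(2|z|)\le Ct(|z|)$. The function $\min(\cdot,n)$ is subadditive and concave, so

$$\langle\min(T_h,n)\rangle\le C\sum_{s\ge0}\big\langle\mathbf 1_{\{z_s\ne0\}}\min\{t(|z_s|),n\}\big\rangle. \tag{B4}$$

We may assume $n\ge t(1)$, since otherwise $a_n=1$ and Eq. (14) is trivial. Equation (A2) gives

$$\min\{t(r),n\}\le Cn\,(\bar r/a_n)^\gamma\qquad\text{for all }r>0.$$

By Eq. (B3), the rounds with $|z_s|\ge r_0$ therefore contribute at most $Cn(|h|/a_n)^\gamma$ to Eq. (B4). Each round with $0<|z_s|<r_0$ closes the switch with probability at least $1/4$, so there are at most four such rounds on average. They contribute at most $Cna_n^{-\gamma}$. As $|h|\ge1$, this proves Eq. (14).

## Appendix C: Estimates for a distant endpoint

We prove the four facts used in Sec. IV A. For $R\le1$, facts (a) and (b) hold trivially with $Z=1$ and $M'=M$. For $R>1$, we use

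$$e^{|u|}\le R^{\mu/2},\qquad|\theta|\le a|\theta|=(d+\mu)\frac{\log R}{R},\qquad|x|^\mu=nR^\mu .$$

**(a)** By symmetry, $Z=\int f\cosh u\ge1$. Since $\cosh u-1\le u^2e^{|u|}$, Eq. (20) gives

$$Z-1\le CR^{\mu/2}|\theta|^2|x|^{2-\mu}\le\frac Cn\,R^{-\mu/2}(\log R)^2\le\frac Cn .$$

**(b)** We have the envelope

$$f(\eta)e^{u(\eta)}\le e\,f(\eta)+MR^{\mu/2}|\eta|^{-d-\mu}\,\mathbf 1_{\{|\eta|>1/|\theta|\}}.$$

The second term is a multiple of an isotropic Pareto density, which can be sampled directly. Its mass is an explicit constant times $R^{\mu/2}|\theta|^\mu$, and is therefore bounded. Since $Z\ge1$, rejection from this mixture produces $f_*$ in mean time $O(1)$. The envelope also provides the bound $M'=eM+MR^{\mu/2}|\theta|^{d+\mu}\le C$.

**(c)** On the ball $|\eta|\le(r_1+3)a$, the function $u$ is uniformly bounded, so $f_*\ge cf$ there. Let $1\le|z|\le a$, and consider the shell

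$$(r_1+1)|z|\le|\eta|\le(r_1+2)|z|.$$

On this shell, both $f_*(\eta)$ and $f_*(\eta+z)$ are at least $c|z|^{-d-\mu}$. The overlap of $f_*$ therefore satisfies $\omega(z)\ge c|z|^{-\mu}$.

Under Move 1 alone, the gap reaches $2^sh$ with probability at most $2^{-s}$, and it stays there for a mean time $1/\omega(2^sh)$. With $\gamma=\min(\mu,1/2)$, it follows that

$$\langle\min(T_h,n)\rangle\le\sum_{s\ge0}2^{-s}\min\Big\{n,\frac1{\omega(2^sh)}\Big\}\le Cn\sum_{s\ge0}2^{-s}\Big(\frac{2^s|h|}{a}\Big)^\gamma\le Cn\Big(\frac{|h|}{a}\Big)^\gamma .$$

**(d)** Consider at most $n$ free jumps. The probability that one of them is longer than $Ka$ is at most $CK^{-\mu}$. The sum of those no longer than $Ka$ has mean zero and mean square at most $Cn(Ka)^{2-\mu}$. By Chebyshev's inequality, we can fix $K\ge r_1$ so that, with probability at least $1/2$, all the jumps and their sum have length at most $Ka$.

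Let $|y|>2Ka$ and $1\le m\le n$. If $m-1$ jumps satisfy this event, the remaining jump needed to reach $y$ has length in $(Ka,\,3|y|/2]$. Its $m$ possible positions give disjoint sets of paths. Hence

$$P(y,m)\ge c\,m\,|y|^{-d-\mu},$$

which proves (d) for $|x|>2Ka$. For $|x|\le2Ka$, we apply this bound to each half of the walk:

$$P(x,n)\ge\int_{5Ka\le|y|\le6Ka}P(y,\lfloor n/2\rfloor)\,P(x-y,\lceil n/2\rceil)\,dy\ge c\,a^d\,(na^{-d-\mu})^2=c\,n\,a^{-d-\mu}.$$
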